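\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{notation}[subsubsection]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Qpbar}{\overline{\mathbb Q}_p}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\m}{\mathfrak m}
\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathfrak N}
\newcommand{\barm}{\overline{\mathfrak M}}
\newcommand{\barrho}{\overline\rho}
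\newcommand{\e}{\mathfrak e}
\newcommand{\bk}{\boldsymbol\kappa}
\newcommand{\Ou}{\mathcal O\llbracket u\rrbracket}
\newcommand{\Fu}{\mathbb F\llbracket u\rrbracket}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\quo}{quo}
\DeclareMathOperator{\rem}{rem}

\title{Crystalline liftings and the labelling of Hodge--Tate weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F80, 11F33}
\keywords{Kisin modules, crystalline representations, irregular weights}

\begin{document}

\begin{abstract}
Let $K$ be a finite extension of $\Qp$, with $p\ge5$. In regular weight, the existence of a crystalline lift of a mod $p$ representation of $G_K$ is expected to be unaffected by permuting the embeddings of $K$ that induce the same embedding of the residue field. We show that the corresponding statement for all weights holds if and only if $K$ is unramified or quadratic over $\Qp$. For tamely ramified $K$ we find all permutations of the embeddings that preserve crystalline liftability: they are those induced by the inertia group of $\Qp$, and this is already detected in dimension two. As a consequence, if $K/\Qp$ is tamely ramified and not Galois, then the Serre weights of a two-dimensional representation do not determine its crystalline lifts of partial weight one.
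\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations and overview}

\subsubsection{Crystalline liftings and labels}
Let $p\ge5$, and let $K/\Qp$ be a finite extension with residue field $k$, ramification index $e$ and residue degree $f$. Let $\Sigma$ be the set of embeddings $K\to\Qpbar$. Number the embeddings $\tau_i:k\to\Fpbar$ by $i\in\Z/f\Z$ so that $\tau_{i+1}^p=\tau_i$, and let $\Sigma_i\subset\Sigma$ consist of the $e$ embeddings above $\tau_i$.

A \emph{Hodge type} $\mu$ of dimension $d$ assigns a multiset $\mu_\kappa$ of $d$ integers to each $\kappa\in\Sigma$. Write $Z(\mu)$ for the set of isomorphism classes of representations $\barrho:G_K\to\GL_d(\Fpbar)$ that have a crystalline lift with labelled Hodge--Tate weights $\mu$. A permutation $\sigma$ of $\Sigma$ acts on Hodge types by $(\sigma\mu)_{\sigma\kappa}=\mu_\kappa$. We call $\sigma$ a \emph{relabelling} if it preserves every $\Sigma_i$. Our question is whether
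\begin{equation}\label{question}
Z(\sigma\mu)=Z(\mu)\qquad\text{for every relabelling }\sigma.
\end{equation}

For $g\in\Gal(\Qpbar/\Qp)$, applying $g$ to the coefficients of a lift shows that $Z(g\mu)=gZ(\mu)$. Hence \eqref{question} holds if $\sigma$ is \emph{inertial}, that is, of the form $\kappa\mapsto g\kappa$ with $g$ in the inertia group. Most relabellings are not inertial.

For regular $\mu$ (no repeated entries in any $\mu_\kappa$), equality \eqref{question} is predicted by the Breuil--M\'ezard conjecture. For the Hodge types attached to Serre weights it is the conjecture $W_{\rm cris}^\exists=W_{\rm cris}^\forall$ of Gee, Herzig and Savitt \cite[Conj.~5.1.7(i)]{GHS18}, which is known for $d=2$ by \cite{GLS15}.

Irregular types arise, for example, from Hilbert modular forms of partial weight one; see \cite{DS25} for the ramified setting. For unramified $K$, the sets $Z(\mu)$ with $d=2$ and weights in $[0,p]$ are studied in \cite{BBH23,KLS26}. Bartlett \cite{Bar23} proves irreducibility results in every dimension, again for unramified $K$, and asks what form a Breuil--M\'ezard conjecture in irregular weight should take. For ramified $K$, one first needs to know whether such a theory can be phrased in terms of the residue embeddings alone, which is the content of \eqref{question}. We know of no earlier example in which \eqref{question} fails.

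\subsubsection{The symmetries of crystalline liftability}
For tamely ramified fields we show that there are no symmetries other than the inertial ones.

\begin{thm}\label{thm:tame}
Suppose $p\nmid e$, and let $\sigma$ be any permutation of $\Sigma$. The following are equivalent.
\begin{enumerate}
\item $Z(\sigma\mu)=Z(\mu)$ for all Hodge types $\mu$ of all dimensions.
\item $Z(\sigma\mu)=Z(\mu)$ for all two-dimensional $\mu$ with weights in $[0,p]$.
\item $\sigma$ is inertial.
\end{enumerate}
\end{thm}

The proof reads off a ratio of conjugates of a uniformizer from a mod $p$ representation. Fix a uniformizer $\pi$ of $K$. Given a triple $\bk=(\kappa_1,\kappa_2,\kappa_3)$ of distinct embeddings, put $\pi_j=\kappa_j(\pi)$. Call $\bk$ an \emph{$i$-triple} if $\kappa_1,\kappa_2\in\Sigma_{i+1}$ and $\kappa_3\in\Sigma_i$. For an $i$-triple, let
\[
\iota(\bk)=\text{the residue class of }\ \frac{\pi_1-\pi_2}{\pi_3}\ \text{ in }\Fpbar .
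\]
For $2\le a\le p$, let $\mu(a,\bk)$ be the type with weights
\[
\{0,a\}\text{ at }\kappa_1,\qquad \{0,p+2-a\}\text{ at }\kappa_2,\qquad \{0,0\}\text{ at }\kappa_3,
\]
and $\{0,1\}$ elsewhere. It is irregular at exactly one embedding.

\begin{thm}\label{thm:two}
Let $K$ be arbitrary, and let $\bk$ be an $i$-triple with $\iota(\bk)\ne0$. There exist $a\in\{2,\dots,p\}$ and $\barrho:G_K\to\GL_2(\Fpbar)$ such that, for every $i$-triple $\bk'$,
\[
\barrho\in Z(\mu(a,\bk'))\quad\Longleftrightarrow\quad\iota(\bk')=\iota(\bk).
\]
\end{thm}

A second construction, in dimension four, covers wild ramification and uses only the weights $0,1,2$. It completes the answer to \eqref{question} for every field.

\begin{thm}\label{thm:fields}
Equality \eqref{question} holds for all Hodge types if and only if $K/\Qp$ is unramified or quadratic. If $e\ge3$, it fails for a four-dimensional type whose weights lie in $\{0,1,2\}$ at three embeddings and are zero at all the others.
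\end{thm}

\subsubsection{Serre weights}
One might hope to recover the irregular weights of $\barrho$ from its regular ones. This is also impossible in general.

\begin{corollary}\label{cor:serre}
Suppose that $K/\Qp$ is tamely ramified and not Galois. There are $\barrho_1,\barrho_2:G_K\to\GL_2(\Fpbar)$ and a type $\mu=\mu(a,\bk)$ with the following properties.
\begin{enumerate}
\item $\barrho_1$ and $\barrho_2$ lie on the same irreducible components of the reduced Emerton--Gee stack. In particular they have the same Serre weights, and potentially crystalline lifts of the same regular Hodge types and inertial types.
\item $\barrho_1\in Z(\mu)$ and $\barrho_2\notin Z(\mu)$.
\end{enumerate}
Thus $Z(\mu)$ is not a union of intersections of irreducible components.
\end{corollary}

\begin{remark}
All our examples are irregular, so they do not contradict \cite[Conj.~5.1.7]{GHS18}. They show that a Breuil--M\'ezard formula in irregular weight must use more about an embedding than its restriction to $k$. For wildly ramified $K$ we do not determine the full group of symmetries, and we do not treat $p\le3$.
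\end{remark}

\subsection{Structure of the paper}
In Section~\ref{sec:kisin} we bound the monodromy operator of a crystalline Kisin module on a disc containing the conjugates of $\pi$. The method of approximating Kisin's monodromy condition and correcting the error follows \cite{LLHLM18}. The resulting differential condition mod $p$ is of the kind studied in \cite{Bar21}.

In Sections~\ref{sec:two} and~\ref{sec:four} we study explicit upper triangular mod $p$ Kisin modules of ranks two and four. In each case the differential condition singles out one lattice in the \'etale $\varphi$-module. This gives control of \emph{all} crystalline lifts of the given type, and we then find the relation among $\pi_1,\pi_2,\pi_3$ that a lift requires. Section~\ref{sec:final} deduces Theorems~\ref{thm:tame} and~\ref{thm:fields} and Corollary~\ref{cor:serre}.

\subsection{Notations}
Put $q=p^f$ and $\pi_\kappa=\kappa(\pi)$, and normalize the valuation $v$ of $\Qpbar$ by $v(\pi_\kappa)=1$. Let $E_i=\prod_{\kappa\in\Sigma_i}(u-\pi_\kappa)$. Let $G_\infty\subset G_K$ be the subgroup fixing a compatible system of $p$-power roots of $\pi$. The cyclotomic character has Hodge--Tate weight $-1$, and its reduction is $\omega$.

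The coefficient field $L\subset\Qpbar$ is finite over $\Qp$, contains the conjugates of $K$, and is enlarged when needed. It has ring of integers $\cO$, maximal ideal $\m$ and residue field $\F$. A bar denotes reduction mod $\m$. For a series $y$ we write $y'=dy/du$ and $\varphi(y)=y(u^p)$.

\section{Kisin modules and the monodromy operator}\label{sec:kisin}

We first recall Kisin's criterion for crystallinity and derive an estimate from it. We then record two lemmas on triangular modules.

\subsection{Estimates for the monodromy operator}
A \emph{Kisin module} $\M$ of rank $d$ consists of free $\Ou$-modules $\M_i$ of rank $d$, for $i\in\Z/f\Z$, and $\varphi$-semilinear maps $\varphi:\M_{i-1}\to\M_i$. In bases we write $\varphi(\boldsymbol\e_{i-1})=\boldsymbol\e_iA_i$, and we require that $\det A_i$ divide a power of $E_i$. Let $T(\M)$ be the representation of $G_\infty$ covariantly attached to $\M$. Its reduction corresponds to $\barm[1/u]$ under Fontaine's equivalence between representations of $G_\infty$ and \'etale $\varphi$-modules.

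The equations
\begin{equation}\label{eq:C}
A_i'+C_iA_i=A_i\Gamma_i,\qquad \Gamma_i=pu^{p-1}\varphi(C_{i-1})
\end{equation}
have a unique solution $C_i\in\Mat_d(L\llbracket u\rrbracket)$, obtained by $u$-adic iteration. We use the following results of Kisin \cite[\S1.2, Cor.~1.3.15, \S2.1]{Kis06}; see \cite[\S5.1]{LLHLM18} for the formulation in terms of poles.

\begin{thm}[Kisin]\label{kisin}\leavevmode
\begin{enumerate}
\item Each $C_i$ is meromorphic on the open unit disc. Its poles lie among the points with $u^{p^j}=\pi_\kappa$ for some $j\ge0$ and $\kappa\in\Sigma$.
\item $T(\M)[1/p]$ extends to a crystalline representation of $G_K$ if and only if each $C_i$ has at most simple poles at the roots of $E_i$. We then call $\M$ \emph{crystalline}. The Hodge--Tate weights at $\kappa\in\Sigma_i$ are the exponents of the elementary divisors of $A_i$ over $L\llbracket u-\pi_\kappa\rrbracket$.
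\item Every $G_K$-stable lattice in a crystalline representation with non-negative weights restricts to $T(\M)$ for a crystalline Kisin module $\M$.
\end{enumerate}
\end{thm}

\begin{notation}\label{not:r}
Fix integers $r_\kappa\ge0$, and put
\[
R_i=\prod_{\kappa\in\Sigma_i}(u-\pi_\kappa)^{r_\kappa},\qquad
P_i=\prod_{\kappa\in\Sigma_i,\ r_\kappa>0}(u-\pi_\kappa),\qquad Q_i=R_i/P_i.
\]
Let $n_i,t_i,m_i$ be their respective degrees. We say that $\M$ has \emph{height $R$} if every $B_i:=R_iA_i^{-1}$ has entries in $\Ou$. A crystalline $\M$ has height $R$ if its weights at each $\kappa$ lie in $[0,r_\kappa]$. Throughout we assume
\begin{equation}\label{eq:hyp}
c_i:=e-t_{i-1}+\frac{p-1}2\ >\ \frac{m_i}2\qquad\text{for all }i.
\end{equation}
\end{notation}

Let $\cT$ be the Banach algebra of series over $L$ converging on the disc $v(u)\ge1/2$, with the valuation
\[
w\Big(\sum y_nu^n\Big)=\min_n\big(v(y_n)+n/2\big).
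\]
For a matrix, $w$ is the minimum over its entries. We have $w\ge0$ on $\Ou$. Weierstrass division gives $y=Q_i\quo_i(y)+\rem_i(y)$, with $\deg\rem_i(y)<m_i$ and
\[
w(\quo_i y)\ge w(y)-m_i/2,\qquad w(\rem_i y)\ge w(y).
\]
Both operations preserve $\Ou$. Each $u^p-\pi_\kappa$ is a unit of $\cT$ with $w=1$. Hence the operator
\[
\Phi_i(y)=pu^{p-1}\varphi(y)/\varphi(P_{i-1})
\]
preserves $\cT$ and satisfies $w(\Phi_i y)\ge w(y)+c_i$.

Let $\M$ have height $R$. In terms of $\Theta_i=P_iC_i$, equation \eqref{eq:C} reads
\begin{equation}\label{eq:Theta}
Q_i\Theta_i=(A_i\Gamma_i-A_i')B_i,\qquad \Gamma_i=\Phi_i(\Theta_{i-1}).
\end{equation}
By Theorem~\ref{kisin}(1), $\Gamma_i$ is holomorphic on $v(u)\ge1/2$. So on this disc $C_i$ can have poles only at roots of $P_i$. It follows that \emph{$\M$ is crystalline if and only if \eqref{eq:Theta} has a solution with all $\Theta_i\in\Mat_d(\cT)$.}

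The module $\barm[1/u]$ has a unique connection $\nabla$ over $d/du$ that kills the image of $\varphi$. Its matrices are $-\overline A_i'\overline A_i^{-1}$. It depends only on the \'etale $\varphi$-module, and not on the lattice $\barm$.

\begin{prop}\label{estimate}
If $\M$ is crystalline of height $R$, then for all $i$
\[
w(\Theta_i)\ge0,\qquad w(\Gamma_i)\ge c_i,\qquad u^{t_i}\nabla(\barm_i)\subset\barm_i.
\]
\end{prop}
\begin{proof}
Let $s=\min_iw(\Theta_i)$ and $\delta=\min_i(c_i-m_i/2)>0$. Applying $\quo_i$ to \eqref{eq:Theta} gives
\[
\Theta_i=\quo_i(A_i\Gamma_iB_i)-\quo_i(A_i'B_i).
\]
The last term has entries in $\Ou$. So $s\ge\min(s+\delta,0)$, whence $s\ge0$ and $w(\Gamma_i)\ge c_i$.

Applying $\rem_i$ gives $w(\rem_i(A_i'B_i))\ge c_i>m_i/2$. This remainder has degree less than $m_i$, so its coefficients lie in $\m$. Thus $u^{m_i}$ divides $\overline A_i'\overline B_i=u^{n_i}\overline A_i'\overline A_i^{-1}$, which is the last assertion.
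\end{proof}

\begin{lemma}\label{correct}
Suppose that $m_i<p$ for all $i$. Let the matrices $A_i^\circ$ define a Kisin module of height $R$, and suppose that every $\Theta_i^\circ:=-P_i(A_i^\circ)'(A_i^\circ)^{-1}$ has entries in $\Ou$. Then there are $X_i\in1+\m\Mat_d(\cO[u])$ such that the matrices $A_i^\circ X_i$ define a crystalline Kisin module.
\end{lemma}
\begin{proof}
Given matrices $\Theta_i$ with $w(\Theta_i)\ge0$, put $\Gamma_i=\Phi_i(\Theta_{i-1})$ and consider
\[
X_i=1+\int_0^u\rem_i(X_i\Gamma_i)\,du.
\]
Since $m_i<p$, the integration raises $w$ by $1/2$. By contraction there is a unique solution $X_i$, and $w(X_i-1)\ge c_i+1/2$. It is a polynomial of degree at most $m_i$, so $X_i\equiv1\pmod\m$.

We have $X_i\Gamma_i-X_i'=Q_i\quo_i(X_i\Gamma_i)$. So for $A_i=A_i^\circ X_i$, equation \eqref{eq:Theta} becomes
\[
\Theta_i=\Theta_i^\circ+A_i^\circ\quo_i(X_i\Gamma_i)X_i^{-1}B_i^\circ .
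\]
The right side has $w\ge0$. Changing $\Theta_{i-1}$ by a term with $w\ge s$ changes $\Gamma_i$ and $X_i$ by terms with $w\ge s+c_i$. It therefore changes the right side by a term with $w\ge s+c_i-m_i/2$. By \eqref{eq:hyp} there is a fixed point.
\end{proof}

\subsection{Triangular bases and Galois stability}
The first lemma is the usual lifting of unit root parts.

\begin{lemma}\label{unitroot}
Let $\M$ have height $R$. Suppose that, in some bases of $\barm$, each $\overline A_i$ is upper triangular with $j$-th diagonal entry in $\F^\times u^{s_{i,j}}$. Suppose that $s_{i,1}=0$ and $s_{i,d}=n_i$ for all $i$. Suppose also that for some $i$ we have $n_i>0$ and $0<s_{i,j}<n_i$ for $1<j<d$.

Then these bases lift to bases of $\M$ in which $A_i$ has first column $(\alpha_i,0,\dots,0)^{\sf T}$ and last row $(0,\dots,0,\beta_iR_i)$, with $\alpha_i,\beta_i\in\cO^\times$.
\end{lemma}
\begin{proof}
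On $\M_0/u\M_0$ the map $\varphi^f$ has exactly one unit eigenvalue $\gamma$, and it is simple. Choose $x\in\M_0$ lifting both a $\gamma$-eigenvector and the first basis vector of $\barm_0$. The sequence $\gamma^{-j}\varphi^{fj}(x)$ converges $u$-adically to an eigenvector of $\varphi^f$ with the same reduction as $x$. Constant multiples of its images under the $\varphi^i$ give the first basis vectors.

Apply the same argument to the dual module, whose matrices are $B_i^{\sf T}$. We obtain linear forms $\ell_i$ on $\M_i$ lifting the last coordinates, with $\ell_i\circ\varphi=\beta_iR_i\,\varphi\circ\ell_{i-1}$. They kill the first basis vectors, since some $R_i$ is a non-unit. Lift the middle basis vectors into $\ker\ell_i$, and the last one into $\ell_i^{-1}(1)$.
\end{proof}

The groups $G_K$ and $G_\infty$ have the same tame quotient, so we identify their mod $p$ characters. By \cite[Lem.~5.4.2]{GLS15},
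\begin{equation}\label{eq:H1}
H^1(G_K,\chi)\to H^1(G_\infty,\chi)\quad\text{is injective for every character }\chi\ne\omega.
\end{equation}
The hypothesis of the next lemma is a form of the cyclotomic-freeness used in \cite{Bar20}.

\begin{lemma}\label{stable}
Let $V$ be a representation of $G_K$ over $L$, and let $T\subset V$ be a $G_\infty$-stable lattice. Suppose that the Jordan--H\"older factors of $\overline T$ are characters $\chi_1,\dots,\chi_d$ with $\chi_j/\chi_l\notin\{1,\omega\}$ for $j\ne l$. Then $T$ is $G_K$-stable, and so is every $G_\infty$-stable subspace of $\overline T$.
\end{lemma}
\begin{proof}
Let $W$ be the reduction of a $G_K$-stable lattice in $V$. Its Jordan--H\"older factors are the $\chi_j$. We claim that its $G_\infty$-stable subspaces are $G_K$-stable.

By passing to quotients it suffices to treat a line $\ell$. Take a $G_K$-stable full flag $W_\bullet$, and the least $j$ with $\ell\subset W_j$. Then $\ell$ splits $0\to W_{j-1}\to W_j\to\chi\to0$ over $G_\infty$. The module $W_{j-1}\otimes\chi^{-1}$ has no factor $1$ or $\omega$. By d\'evissage from \eqref{eq:H1}, it has no $G_\infty$-invariants and restriction is injective on its $H^1$. So the sequence splits over $G_K$, and the splitting must be $\ell$. This proves the claim.

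Now choose a $G_K$-stable lattice $T_0\supset T$ of minimal index. By the claim, $T+\m T_0$ is $G_K$-stable. It therefore equals $T_0$, and $T=T_0$.
\end{proof}

\section{Upper triangular Kisin modules of rank two}\label{sec:two}

In this section we prove Theorem~\ref{thm:two}. We first determine the reduction of the Kisin module of any lift, and then decide when a lift exists.

After renumbering the $\tau_i$, let $\bk$ be a $0$-triple. In particular $e\ge2$. Fix $2\le a\le p$, and let $r_\kappa$ be the larger weight of $\mu(a,\bk)$ at $\kappa$. With indices in $\Z/f\Z$, we have
\[
t_0=e-1,\quad t_i=e\ \ (i\ne0),\qquad m_1=p,\quad m_i=0\ \ (i\ne1).
\]
Thus $c_1=(p+1)/2$, and $c_i-m_i/2\ge1/2$ for all $i$. These numbers, and $n_i=m_i+t_i$, do not depend on $a$ or $\bk$.

\subsection{Shape of the reduction}

\begin{defn}
For $\alpha\in\F^\times$, let $\N(\alpha)$ be the mod $p$ Kisin module with matrices
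\[
\begin{pmatrix}\alpha&u^{p+1}\\0&u^{n_1}\end{pmatrix}\ \text{ for }i=1,\qquad
\begin{pmatrix}1&u\\0&u^{n_i}\end{pmatrix}\ \text{ for }i\ne1.
\]
\end{defn}

We write $\e_1,\e_2$ for the basis of each component. In component $i$,
\[
\nabla\e_1=0,\qquad\nabla\e_2=-u^{-t_i}\e_1-n_iu^{-1}\e_2.
\]

\begin{lemma}\label{rigid2}
Let $\M$ be crystalline of type $\mu(a,\bk)$. Then any isomorphism $\barm[1/u]\simeq\N(\alpha)[1/u]$ of $\varphi$-modules identifies $\barm$ with $\N(\alpha)$.
\end{lemma}
\begin{proof}
Choose a basis of $\barm_i$ of the form $u^{k_i}\e_1$, $\mathfrak f_i=u^{l_i}\e_2+x_i\e_1$, with $x_i\in\F((u))$. For both lattices the determinant of the $i$-th Frobenius matrix has order $n_i$. So $p(k_{i-1}+l_{i-1})=k_i+l_i$ for all $i$, which forces $l_i=-k_i$. Stability under $\varphi$ gives $pk_{i-1}\ge k_i$. Hence the $k_i$ are either all zero or all positive.

Let $D_i\ge0$ be the order of the pole of $x_i$. We claim that $D_i\ge k_i$. We have
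\[
\nabla\mathfrak f_i+(k_i+n_i)u^{-1}\mathfrak f_i
=\big(x_i'+(k_i+n_i)u^{-1}x_i-u^{-k_i-t_i}\big)\e_1.
\]
By Proposition~\ref{estimate}, the coefficient on the right lies in $u^{k_i-t_i}\Fu$. If $k_i>0$, the term $u^{-k_i-t_i}$ must cancel. Then $D_i\ge k_i+t_i-1\ge k_i$, as claimed.

Put $s_i=n_i-pk_{i-1}+k_i$. For a constant $\alpha_i\in\F^\times$ we have
\[
\varphi(\mathfrak f_{i-1})=u^{s_i}\mathfrak f_i+
\big(u^{m_i+1-pk_{i-1}}+\alpha_i\varphi(x_{i-1})-u^{s_i}x_i\big)\e_1.
\]
So $s_i\ge0$, and the expression in brackets has no pole. Suppose that $D=\max_jD_j$ is positive, and choose $i$ with $D_{i-1}=D$. The middle term has a pole of order $pD$, while the other two have poles of smaller order. This is impossible. Hence all $D_i$ and all $k_i$ vanish.
\end{proof}

\subsection{Crystalline liftings}
Let $\varepsilon\in\F^\times$ be the residue class of $E_0(0)/p$. Write $Q_1=u^p-Su^{p-1}+\cdots$. Then
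\begin{equation}\label{eq:S}
S=(a-1)(\pi_1-\pi_2)+p\pi_2,\qquad \frac p{P_0(0)}=-\frac{p}{E_0(0)}\,\pi_3 .
\end{equation}

\begin{prop}\label{lift2}
The module $\N(\alpha)$ is the reduction of a crystalline Kisin module of type $\mu(a,\bk)$ if and only if
\[
\alpha=\varepsilon\,(a-1)\,\iota(\bk).
\]
\end{prop}
\begin{proof}
\textbf{Step 1: the monodromy equation.} Consider matrices
\begin{equation}\label{eq:A2}
A_i=\begin{pmatrix}\alpha_i&y_i\\0&\beta_iR_i\end{pmatrix},\qquad\alpha_i,\beta_i\in\cO^\times,\quad y_i\in\Ou.
\end{equation}
The iteration solving \eqref{eq:C} shows that the first column of $C_i$ vanishes. The $(2,2)$ entry $\eta_i$ of $\Gamma_i$ is the one belonging to the rank one module with matrices $R_i$. That module is crystalline, because $R_i'/R_i$ has simple poles. So $\eta_i\in u^{p-1}\cT$ and $w(\eta_i)\ge c_i$.

If $\vartheta_i$ denotes the $(1,2)$ entry of $\Theta_i$, the remaining equation is
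\begin{equation}\label{eq:theta}
y_i'+\beta_iQ_i\vartheta_i=\alpha_i\Phi_i(\vartheta_{i-1})+y_i\eta_i .
\end{equation}
Thus \eqref{eq:A2} is crystalline if and only if \eqref{eq:theta} has a solution in $\cT$. Its type is then $\mu(a,\bk)$.

\smallskip
\textbf{Step 2: necessity.} By Lemma~\ref{unitroot}, a crystalline lift of $\N(\alpha)$ has matrices \eqref{eq:A2} reducing to those of $\N(\alpha)$. Replacing $\e_2$ by $\e_2+x_i\e_1$ in component $i$, with $x_i\in\m$, adds $\alpha_ix_{i-1}-\beta_iR_ix_i$ to $y_i$. Since $R_i(0)$ and $y_i(0)$ lie in $\m$, we can arrange that $y_i(0)=0$ for all $i$.

Proposition~\ref{estimate} gives $w(\vartheta_i)\ge0$. Applying $\quo_i$ to \eqref{eq:theta}, we obtain
\[
w\big(\beta_i\vartheta_i+\quo_i(y_i')\big)\ge1/2 .
\]
As $\overline y_i'=u^{m_i}$ and $\overline\beta_i=1$, it follows that $\vartheta_i(0)\equiv-1\pmod\m$.

Compare the coefficients of $u^{p-1}$ in \eqref{eq:theta} for $i=1$, modulo elements of valuation greater than $1$.
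\begin{itemize}
\item The coefficient in $y_1'$ is divisible by $p$, and $v(p)=e>1$.
\item The term $y_1\eta_1$ is divisible by $u^p$.
\item The coefficient of $u^{p-1-j}$ in $Q_1$ has valuation at least $1+j$, and that of $u^j$ in $\vartheta_1$ has valuation at least $-j/2$. So only $j=0$ contributes to $Q_1\vartheta_1$.
\end{itemize}
We are left with
\[
-\beta_1S\,\vartheta_1(0)\equiv\alpha_1\,\vartheta_0(0)\,p/P_0(0).
\]
Dividing by $\pi_3$ and using \eqref{eq:S} gives $(a-1)\iota(\bk)=\alpha/\varepsilon$.

\smallskip
\textbf{Step 3: sufficiency.} Take $\beta_i=1$ for all $i$. For $i\ne1$ take $\alpha_i=1$ and $y_i=u$. Take
\[
\alpha_1=z,\qquad y_1=u^{p+1}+\int_0^ug\,du,
\]
where $g$ is an unknown polynomial of degree at most $p-2$. For now $z$ is a variable: we work with coefficients in the Tate algebra $L\langle z\rangle$, with its Gauss valuation. Put
\[
U_i=\alpha_i\Phi_i(\vartheta_{i-1})+y_i\eta_i-(m_i+1)u^{m_i}.
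\]
Then \eqref{eq:theta} says that $\vartheta_i=\quo_i(U_i)$ for all $i$, and that $g=\rem_1(U_1)$.

Consider the map which replaces $\vartheta_i$ by $\quo_i(U_i)$, and $g$ by the part of $\rem_1(U_1)$ of degree at most $p-2$. It preserves the complete set defined by $w(\vartheta_i)\ge0$ and $w(g)\ge p/2$. Suppose that the $\vartheta_i$ change by terms with $w\ge s$, and $g$ by a term with $w\ge s+p/2$. Then $U_i$ changes by a term with $w\ge s+c_i\ge s+m_i/2+1/2$. So the map is a contraction. At its fixed point,
\[
w(\vartheta_i+1)\ge1/2,\qquad \rem_1(U_1)=g+\ell(z)u^{p-1}
\]
for some $\ell(z)\in L\langle z\rangle$.

Since $w(\vartheta_0+1)$, $w(\varphi(P_0)/P_0(0)-1)$ and $w(y_1)$ are all at least $1/2$, we have
\[
\rem_1(U_1)=-\frac{zp}{P_0(0)}u^{p-1}+(p+1)(Q_1-u^p)+\Big(\text{terms with }w\ge\frac{p+2}2\Big).
\]
The first two terms have $w\ge(p+1)/2$. Hence the coefficients of $g$ lie in $\m\cO\langle z\rangle$. By \eqref{eq:S}, the series $\ell(z)/\pi_3$ lies in $\cO\langle z\rangle$ and reduces to
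\[
z/\varepsilon-(a-1)\iota(\bk).
\]
If $\alpha=\varepsilon(a-1)\iota(\bk)$, Hensel's lemma gives a zero of $\ell$ in $\cO^\times$ that lifts $\alpha$. Specializing $z$ to this zero solves \eqref{eq:theta}, and the resulting module reduces to $\N(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The representation of $G_\infty$ attached to $\N(\alpha)$ is an extension of a fixed character $\chi_2$ by an unramified character $\chi_1$. Distinct values of $\alpha$ give distinct $\chi_1$. As $a$ runs from $2$ to $p$, the element $\alpha=\varepsilon(a-1)\iota(\bk)$ takes $p-1\ge4$ distinct non-zero values. Choose $a$ so that $\chi_1/\chi_2\notin\{1,\omega,\omega^{-1}\}$.

Let $\M$ be a lift given by Proposition~\ref{lift2}. By Lemma~\ref{stable}, $T(\M)$ is a $G_K$-stable lattice in a crystalline representation of type $\mu(a,\bk)$. Let $\barrho$ be its reduction.

Suppose that $\barrho\in Z(\mu(a,\bk'))$. By Lemma~\ref{rigid2}, the Kisin module of a lift reduces to $\N(\alpha)$. Proposition~\ref{lift2} then gives $\iota(\bk')=\iota(\bk)$.

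Conversely, suppose that $\iota(\bk')=\iota(\bk)$. The same construction gives $\barrho'\in Z(\mu(a,\bk'))$ with $\barrho'|_{G_\infty}\simeq\barrho|_{G_\infty}$. By Lemma~\ref{stable}, both are extensions of $\chi_2$ by $\chi_1$ over $G_K$. Their classes agree up to a non-zero scalar on $G_\infty$, hence on $G_K$ by \eqref{eq:H1}. So $\barrho'\simeq\barrho$.
\end{proof}

\section{Upper triangular Kisin modules of rank four}\label{sec:four}

In this section $e\ge3$, and $p$ may divide $e$. For a triple $\bk$ of distinct elements of $\Sigma_0$, let $\nu(\bk)$ be the type with weights
\[
\{0,0,1,2\}\text{ at }\kappa_1,\qquad\{0,1,2,2\}\text{ at }\kappa_2,\qquad\{0,0,2,2\}\text{ at }\kappa_3,
\]
and zero elsewhere. Put $x_j=u-\pi_j$ and $\delta_j=\pi_j-\pi_3$, so that $x_j=x_3-\delta_j$.

We take $r_\kappa=2$ on the triple and $r_\kappa=0$ elsewhere. Thus $P:=P_0=Q_0=x_1x_2x_3$ and $R_0=P^2$, while $R_i=1$ for $i\ne0$. Since $p\ge5$, we have $c_i\ge2$ for all $i$, so \eqref{eq:hyp} holds.

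\subsection{Shape of the reduction}

\begin{defn}
Put
\[
N_\lambda(u)=\begin{pmatrix}
1&u&u^2/2&(2-\lambda)u^3/6\\
0&1&0&-\lambda u^2/2\\
0&0&1&u\\
0&0&0&1\end{pmatrix}.
\]
For $\lambda,b_1,\dots,b_4\in\F^\times$, let $\N(\lambda,\boldsymbol b)$ be the mod $p$ Kisin module with matrices $\overline A_i=1$ for $i\ne0$ and
\[
\overline A_0=\overline\Delta\,N_\lambda(u),\qquad\overline\Delta=\diag(b_1,\,b_2u^3,\,b_3u^3,\,b_4u^6).
\]
\end{defn}

\begin{lemma}\label{rigid4}
Let $\M$ be crystalline of type $\nu(\bk)$. Then any isomorphism $\barm[1/u]\simeq\N(\lambda,\boldsymbol b)[1/u]$ of $\varphi$-modules identifies $\barm$ with $\N(\lambda,\boldsymbol b)$.
\end{lemma}
\begin{proof}
In both lattices, each component $i\ne0$ is generated by the image of component $i-1$. So it suffices to treat $i=0$.

Choose a basis $(\e_1,\dots,\e_4)X$ of $\barm_0$, with $X$ upper triangular and with diagonal entries $u^{k_j}$. The matrix of $\varphi^f$ in this basis is $\widetilde A=X^{-1}\overline A_0\varphi^f(X)$. Both $\widetilde A$ and $u^6\widetilde A^{-1}$ have entries in $\Fu$, and $\det\widetilde A$ has order $12$. So the entries of
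\[
(0,3,3,6)+(q-1)(k_1,k_2,k_3,k_4)
\]
lie in $[0,6]$ and sum to $12$. As $q\ge5$, we get $k_2=k_3=0$ and $k_1=-k_4\ge0$.

Write the second basis vector as $\mathfrak f=\e_2+x\e_1$. Then
\[
\varphi^f(\mathfrak f)=b_2u^3\mathfrak f+\big(b_1u+b_1\varphi^f(x)-b_2u^3x\big)\e_1,
\]
which shows that $x$ has no pole. Next,
\[
\nabla\mathfrak f+3u^{-1}\mathfrak f=\big(x'+3u^{-1}x-b_1b_2^{-1}u^{-3}\big)\e_1.
\]
The coefficient on the right has order exactly $-3$. By Proposition~\ref{estimate} it lies in $u^{k_1-3}\Fu$. Hence $k_1=0$, and $X$ is unipotent.

Finally, suppose that the entries of $X$ have a pole, of maximal order $D>0$. Consider the identity
\[
N_\lambda(u)\,\varphi^f(X)=\overline\Delta^{-1}X\widetilde A.
\]
The left side has a pole of order $qD$, and its last row is $(0,0,0,1)$. The first three rows on the right have poles of order at most $D+3$. Thus $(q-1)D\le3$, a contradiction.
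\end{proof}

\subsection{Crystalline liftings}

\begin{prop}\label{lift4}
The module $\N(\lambda,\boldsymbol b)$ is the reduction of a crystalline Kisin module of type $\nu(\bk)$ if and only if $\delta_1/\delta_2$ is a unit with residue class $\lambda$.
\end{prop}
\begin{proof}
We use blocks of sizes $1,2,1$. For matrices
\begin{equation}\label{eq:A4}
\Delta=\begin{pmatrix}\alpha&&\\&x_2H&\\&&\beta P^2\end{pmatrix},\qquad
N=\begin{pmatrix}1&y&h\\&1&g\\&&1\end{pmatrix},
\end{equation}
the only possibly non-zero blocks of $N'N^{-1}$ are $y'$, $g'$ and $h'-y'g$, in positions $(1,2)$, $(2,3)$ and $(1,3)$.

\smallskip
\textbf{Step 1: sufficiency.} Put $\widetilde\lambda=\delta_1/\delta_2$, and take
\[
\alpha=\beta=1,\qquad H=\begin{pmatrix}x_1x_2&0\\\delta_2&x_3^2\end{pmatrix},\qquad N=N_{\widetilde\lambda}(x_3).
\]
Then $\Delta N$ has height $P^2$ and the elementary divisors prescribed by $\nu(\bk)$. We have $y'=(1,x_3)$, $g'=(-\widetilde\lambda x_3,1)^{\sf T}$ and $h'=y'g$. Direct calculation gives
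\[
y'(x_2H)^{-1}=\frac{(1,\,x_1)}P,\qquad
\frac{x_2Hg'}{P^2}=\frac{(-\widetilde\lambda x_2,\,1)^{\sf T}}P,
\]
\[
H'H^{-1}=\begin{pmatrix}1/x_1+1/x_2&0\\-2\delta_2/P&2/x_3\end{pmatrix}.
\]
Hence $P(\Delta N)'(\Delta N)^{-1}$ has entries in $\cO[u]$. This remains true after multiplying $\Delta N$ on the left by a constant diagonal lift of $\diag(b_1,\dots,b_4)$. Call the product $A_0^\circ$, put $A_i^\circ=1$ for $i\ne0$, and apply Lemma~\ref{correct}. The correction changes neither the reduction nor the elementary divisors.

\smallskip
\textbf{Step 2: conditions on an arbitrary lift.} Let $\M$ be a crystalline lift of type $\nu(\bk)$, with bases as in Lemma~\ref{unitroot}. Factor $A_0=\Delta N$, with $\Delta$ block diagonal and $N$ block unipotent.

The blocks $y$ and $h$ of $N$ are integral because $\alpha$ is a unit. The block $g$ is integral because $-g/\beta$ is a block of $B_0$. So $N\in\GL_4(\Ou)$, and $N$ reduces to $N_\lambda(u)$. The middle block of $\Delta$ therefore has exponents $\{0,1\}$, $\{1,2\}$, $\{0,2\}$ at $\pi_1,\pi_2,\pi_3$. It has the form $x_2H$ as in \eqref{eq:A4}, with
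\[
\overline H=u^2\diag(b_2,b_3),\qquad\det H\in x_1x_2x_3^2\,\Ou^\times .
\]

Put $\Omega=N\Gamma_0N^{-1}$, so that $w(\Omega)\ge2$ by Proposition~\ref{estimate}. Put $F=y'-\Omega_{12}$ and $G=g'-\Omega_{23}$. The matrix
\[
-C_0=\Delta'\Delta^{-1}+\Delta(N'N^{-1}-\Omega)\Delta^{-1}
\]
has at most simple poles. Its blocks $(1,2)$, $(2,3)$ and $(2,2)$ give:
\begin{enumerate}
\item[(a)] $x_1x_3FH^{-1}$ is holomorphic at $\pi_2$ and $\pi_3$;
\item[(b)] $HG$ vanishes at $\pi_1$ and $\pi_3$;
\item[(c)] $x_3(H'-H\Omega_{22})H^{-1}$ is holomorphic at $\pi_3$.
\end{enumerate}

Let $\mathcal E$ be the $\Ou$-module $\m\Ou+\{s\in\cT:w(s)\ge2\}$. For $s\in\mathcal E$, the values $s(\pi_j)$ and the quotients $(s(\pi_j)-s(\pi_l))/(\pi_j-\pi_l)$ lie in $\m$. Indeed, if $w(s)\ge2$, then the $u^n$ term of $s$ contributes valuation at least $(2-n/2)+(n-1)>0$. We have
\begin{equation}\label{eq:FG}
F\equiv(1,u),\qquad G\equiv(-\lambda u,1)^{\sf T}\pmod{\mathcal E}.
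\end{equation}

\smallskip
\textbf{Step 3: a basis adapted to $\pi_3$.} We correct a basis vector to first order using the monodromy operator, as in the construction of adapted bases in \cite[\S2.3]{GLS15} and \cite[\S2]{Gao15}.

Let $\xi\in\cO^2$ be a primitive vector spanning $\ker H(\pi_3)$. It also spans the image of $(x_3^2H^{-1})(\pi_3)$. So (c) gives $H'(\pi_3)\xi=H(\pi_3)\Omega_{22}(\pi_3)\xi$. Consequently
\[
\widetilde\xi=\xi-x_3\,\Omega_{22}(\pi_3)\xi
\]
satisfies $H\widetilde\xi\in x_3^2\,\Ou^2$. Condition (a) now gives $F(\pi_3)\xi=0$. By \eqref{eq:FG}, we may scale $\xi$ so that it reduces to $(0,1)^{\sf T}$.

Let $X$ be the matrix with columns $(1,0)^{\sf T}$ and $\widetilde\xi$. Then $X\equiv1\pmod\m$. Replace $(H,F,G)$ by $(HX,FX,X^{-1}G)$. This preserves (a), (b) and \eqref{eq:FG}, and so does multiplying $H$ on the left by an element of $\GL_2(\Ou)$. The second column of $H$ is now $x_3^2$ times a vector reducing to $(0,b_3)^{\sf T}$. After row operations we may therefore assume that
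\[
H=\begin{pmatrix}x_1x_2&0\\ \psi&x_3^2\end{pmatrix},\qquad\psi\in\m\Ou .
\]

\smallskip
\textbf{Step 4: the relation.} Write $F=(F_1,F_2)$ and $G=(G_1,G_2)^{\sf T}$. Conditions (a) and (b) give
\begin{align*}
F_2(\pi_3)&=0,&\delta_2^2F_1(\pi_2)-\psi(\pi_2)F_2(\pi_2)&=0,\\
G_1(\pi_3)&=0,&\delta_1^2G_2(\pi_1)+\psi(\pi_1)G_1(\pi_1)&=0.
\end{align*}
By \eqref{eq:FG} and the equations on the left, the four elements $F_1(\pi_2)$, $F_2(\pi_2)/\delta_2$, $G_2(\pi_1)$, $G_1(\pi_1)/\delta_1$ reduce to $1,1,1,-\lambda$. So $\psi(\pi_2)/\delta_2$ reduces to $1$, and $\psi(\pi_1)/\delta_1$ reduces to $\lambda^{-1}$.

Since $\psi\in\m\Ou$, we have $\psi(\pi_1)-\psi(\pi_2)=s(\delta_1-\delta_2)$ for some $s\in\m$. Thus
\[
\delta_1\Big(\frac{\psi(\pi_1)}{\delta_1}-s\Big)=\delta_2\Big(\frac{\psi(\pi_2)}{\delta_2}-s\Big),
\]
and $\delta_1/\delta_2$ is a unit reducing to $\lambda$.
\end{proof}

\section{Relabellings and Serre weights}\label{sec:final}

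We now combine the two constructions and prove the remaining results of the introduction.

\subsection{Permutations of the embeddings}

\begin{lemma}\label{rotation}
Suppose $p\nmid e$, and choose $\pi$ with $\pi^e\in W(k)$. Then $\iota(\bk)\neq0$ for every $i$-triple $\bk$. A relabelling $\sigma$ with $\iota(\sigma\bk)=\iota(\bk)$ for all $i$ and all $i$-triples is inertial.
\end{lemma}
\begin{proof}
Fix $\varpi\in\Qpbar$ of valuation $1$, and let $z_\kappa$ be the residue class of $\pi_\kappa/\varpi$. The $z_\kappa$ with $\kappa\in\Sigma_i$ are distinct and form a coset of the group of $e$-th roots of unity. In particular $\iota(\bk)=(z_{\kappa_1}-z_{\kappa_2})/z_{\kappa_3}\ne0$.

An element of inertia multiplies all the $\pi_\kappa$ by the same $e$-th root of unity, and every such root occurs. So a relabelling is inertial exactly when $z_{\sigma\kappa}/z_\kappa$ is independent of $\kappa$. This is automatic if $e=1$ or $(e,f)=(2,1)$.

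Suppose $e\ge2$ and $f\ge2$. Fixing $\kappa_1,\kappa_2$ and varying $\kappa_3$ shows that $z_{\sigma\kappa}/z_\kappa$ is a constant $\zeta_i$ on $\Sigma_i$. Invariance of $\iota$ then gives $\zeta_{i+1}=\zeta_i$.

Suppose $e\ge3$ and $f=1$. After composing with an inertial permutation, we may assume that $\sigma$ fixes some $\kappa_0$. Taking $\kappa_3=\kappa_0$ shows that $z_{\sigma\kappa}=z_\kappa+b$ for all $\kappa\ne\kappa_0$, with $b$ constant. For distinct $\kappa,\kappa'\ne\kappa_0$, the triple $(\kappa',\kappa_0,\kappa)$ gives
\[
bz_\kappa=b(z_{\kappa'}-z_{\kappa_0}).
\]
Exchanging $\kappa$ and $\kappa'$ and adding, we get $2bz_{\kappa_0}=0$. So $b=0$, and $\sigma$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
We saw (3)$\Rightarrow$(1) in the introduction, and (1)$\Rightarrow$(2) is trivial. Assume (2).

Let $\mu$ have weights $\{0,1\}$ at $\kappa\in\Sigma_i$ and $\{0,0\}$ elsewhere. Then $Z(\mu)$ is non-empty. On inertia, the determinant of each of its elements is the inverse of the fundamental character attached to $\tau_i$. These characters are distinct for distinct $i$, so $\sigma$ is a relabelling.

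Choose $\pi$ as in Lemma~\ref{rotation}. Given an $i$-triple $\bk$, take $a$ and $\barrho$ as in Theorem~\ref{thm:two}. Then $\barrho\in Z(\mu(a,\bk))=Z(\mu(a,\sigma\bk))$, so $\iota(\sigma\bk)=\iota(\bk)$. By Lemma~\ref{rotation}, $\sigma$ is inertial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
If $K$ is unramified or quadratic, every relabelling is inertial. If $e=2$ and $f\ge2$, only two of the $2^f$ relabellings are inertial, and Theorem~\ref{thm:tame} applies.

Suppose $e\ge3$, and choose three elements of $\Sigma_0$. By the ultrametric inequality we can order them so that $v(\delta_1)=v(\delta_2)$. Let $\lambda$ be the residue class of $\delta_1/\delta_2$.

Varying $b_j$ twists the $j$-th character attached to $\N(\lambda,\boldsymbol b)$ by an arbitrary unramified character. After enlarging $L$, we can thus choose $\boldsymbol b$ so that the four characters satisfy the hypothesis of Lemma~\ref{stable}. That lemma and Proposition~\ref{lift4} give $\barrho\in Z(\nu(\bk))$ whose restriction to $G_\infty$ corresponds to $\N(\lambda,\boldsymbol b)[1/u]$. By Lemma~\ref{rigid4} and Proposition~\ref{lift4}, if $\barrho\in Z(\nu(\bk'))$ then the ratio $\delta_1/\delta_2$ of $\bk'$ also reduces to $\lambda$.

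Exchanging $\kappa_1$ and $\kappa_2$ replaces $\lambda$ by $\lambda^{-1}$. Exchanging $\kappa_2$ and $\kappa_3$ replaces it by $1-\lambda$. Since $p\ge5$, we cannot have $\lambda=\lambda^{-1}=1-\lambda$. So \eqref{question} fails for one of these two transpositions.
\end{proof}

\subsection{Application to Serre weights}
We use two facts about the reduced Emerton--Gee stack $\mathcal X_{2,\rm red}$ over $\Fpbar$ \cite[Thms.~4.8.12, 4.8.14 and 6.5.1]{EG23}.
\begin{itemize}
\item The representations with a potentially crystalline lift of a given regular Hodge type and inertial type are the $\Fpbar$-points of a union of irreducible components.
\item Each component is generically a family of non-split extensions of two characters. It is determined by the restrictions of these characters to inertia, together with whether their ratio is generically equal to $\omega$.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor:serre}]
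Let $g\in\Gal(\Qpbar/\Qp)$ induce $x\mapsto x^q$ on $\Fpbar$. It acts on $\Sigma$ as a relabelling. We claim that this relabelling is not inertial. Otherwise $h^{-1}g$ would fix the Galois closure $\widetilde K$ of $K$ for some $h$ in the inertia group, and $\widetilde K$ would have residue degree $f$. Since $K$ is tame, $\widetilde K$ has ramification index $e$. So $K$ would be Galois, contrary to our assumption.

Choose $\pi$ as in Lemma~\ref{rotation}. There is then an $i$-triple $\bk$ with $\iota(g^{-1}\bk)\ne\iota(\bk)$. Take $a$ and $\barrho_1$ as in Theorem~\ref{thm:two}, and put $\mu=\mu(a,\bk)$ and $\barrho_2=g\barrho_1$. Then $\barrho_1\in Z(\mu)$. Also $\barrho_1\notin Z(g^{-1}\mu)$, so $\barrho_2\notin Z(\mu)$.

A character $G_K\to\Fpbar^\times$ takes values in $\F_q^\times$ on inertia. By the second fact above, $g$ therefore preserves each irreducible component of $\mathcal X_{2,\rm red}$. So $\barrho_1$ and $\barrho_2$ lie on the same components. By the first fact, they have lifts of the same regular types. This includes the crystalline types that define Serre weights.
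\end{proof}

\end{document}
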